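\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\p}{\partial}
\newcommand{\crit}{^{\mathrm{crit}}}
\newcommand{\rem}{^{\mathrm{rem}}}
\newcommand{\jj}{\hat{\jmath}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\defin}[1]{\textbf{#1}}

\title[Stein homotopies and spine removal]{On Stein homotopies and spine
removal for spinal open books:\\ Two short proofs}
\author{Claude}
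\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R17; Secondary 32Q28, 32Q60}

\begin{document}

\begin{abstract}
The two main results proved by Lisi, Van Horn-Morris and Wendl in their first
paper on spinal open books are a criterion for two almost Stein structures on
a Lefschetz fibration to be homotopic, and the existence of symplectic spine
removal cobordisms. We give short, self-contained proofs of both. For the
first, an inequality for the Levi form shows that the Thurston trick works,
up to exponentiation, even when the projection is not pseudoholomorphic. This
yields a formula for the homotopy, with no perturbation of the almost complex
structure and with fewer hypotheses. For the second, the cobordism is a
symplectic cut of the region under a graph, built directly from any given
Giroux form.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
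\section{Introduction}

Spinal open books were introduced by Lisi, Van Horn-Morris and Wendl
\cite{LVW1} to describe the boundaries of Lefschetz fibrations over arbitrary
surfaces with boundary. The purpose of this paper is to simplify the proofs of
their main results. Four theorems are stated in the introduction of
\cite{LVW1}. Theorems~A and~B are quoted there from the sequel \cite{LVW2},
and we do not address them. Theorems~C and~D are the ones proved in
\cite{LVW1}. We prove both in full, and keep their letters.

\setcounter{thma}{2}
\begin{thma}[see Theorem~\ref{thm:Stein}]\label{thma:Stein}
Let $\Pi:E\to\Sigma$ be a bordered Lefschetz fibration. For $\tau=0,1$, let
$(J_\tau,f_\tau)$ be an almost Stein structure on $E$ such that
\begin{enumerate}
\item the oriented fibers are $J_\tau$-holomorphic;
\item $T\Pi\circ J_\tau=j_\tau\circ T\Pi$ at the points of the horizontal
boundary, for some complex structure $j_\tau$ on $\Sigma$;
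\item $-df_\tau\circ J_\tau$ is positive on the oriented boundaries of the
fibers.
\end{enumerate}
Then the two structures are almost Stein homotopic, and so the Weinstein
structures they determine are Weinstein homotopic.
\end{thma}

The statement in \cite{LVW1} assumes more: that $\Pi$ is pseudoholomorphic
over a neighborhood of $\p\Sigma$, that $f_\tau$ is constant on each boundary
circle of each fiber, and that the Reeb flow on the horizontal boundary
follows these circles and preserves the complex tangencies.

The difficulty in Theorem~\ref{thma:Stein} is that $\Pi$ need not be
pseudoholomorphic. The pullback $F$ of a subharmonic function on $\Sigma$ then
need not be plurisubharmonic, and adding a large multiple of $F$ to a
$J$-convex function, in the manner of Thurston \cite{Thurston}, can destroy
its convexity. The solution in \cite[\S3]{LVW1} is to perturb $J$. One
constructs a perturbation near the Lefschetz critical points, analyzes the
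resulting contact structures on the levels of $F$, extends these over $E$,
splices together almost complex structures that preserve them, corrects the
result along the horizontal boundary, and interpolates with the given
function. The proof ends with an appeal to a separate theorem, the
contractibility of the space of supported almost Stein structures.

We replace all of this by one inequality. Write $L_f$ for the Levi form of $f$
and $D_f(v)$ for the length of $(df(v),df(Jv))$. If the fibers are
holomorphic, then a suitable pullback $F$ satisfies
\[
L_F(v)\ \ge\ c\,|\Pi_*v|^2-C\,|v|\,D_F(v),
\]
and \emph{the constant $C$ does not change when $F$ is multiplied by a large
number}. If $f$ is $J$-convex, then $g=e^{Nf}$ satisfies $L_g(v)>C|v|D_g(v)$
for large $N$. On a complex tangency to a level set of $g+kF$ we have
$kD_F=D_g$, so the excess convexity of $g$ pays for the error coming from
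$kF$, for all $k\ge0$ at once. A further exponential makes $g+kF$ convex.

The second result concerns the surgery that deletes part of the spine of a
spinal open book and caps off the adjacent pages.

\begin{thma}[see Theorem~\ref{thm:removal}]\label{thma:removal}
Spine removal surgery on a supporting spinal open book is realized by a
symplectic cobordism, obtained by attaching a handle $\Sigma\rem\times\DD^2$
with a product symplectic structure. The lower boundary can be taken strongly
concave, and the upper boundary is weakly convex, apart from components that
are fibered by closed symplectic surfaces.
\end{thma}

The proof in \cite[\S4]{LVW1} builds a model collar with corners out of two
fibrations, adjusts its Liouville form at the boundary of the spinal open
book, and identifies the model with the given contact manifold by means of the
uniqueness theorem for supported contact structures. We need neither the model
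nor the uniqueness theorem. We take the region under a graph in the product of
an interval with the given manifold, and collapse the Reeb circles on its top.

\subsubsection*{Earlier work}

The arguments below use only elementary differential topology and quote no
result of \cite{LVW1}, but several of their ingredients are borrowed.
An inequality of the shape displayed above, for the defining function of a
weakly pseudoconvex domain, underlies the construction of bounded exhaustion
functions by Diederich and Forn\ae ss \cite{DF} and its almost complex version
by Diederich and Sukhov \cite[\S4]{DS}. There too the error is absorbed with
the help of an exponential. Convexification by postcomposition is standard
\cite[Lemma~2.7]{CE}. The linear algebra in \S\ref{sec:fibered} is due to
Gompf \cite[\S4]{Gompf}. The patching of fiberwise convex functions and the
flattening of saddles follow \cite[\S2.4 and \S3.1]{LVW1}; see also the
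appendix to \cite{BV}. What appears to be new is the use of the inequality to
carry out the Thurston trick with $J$ fixed
(\S\S\ref{sec:estimate}--\ref{sec:Thurston}). Breen, Roy and Wang \cite{BRW}
have recently extended the Stein theory of \cite{LVW1,LVW2} to nearly
Lefschetz fibrations, which we do not consider.

Spine removal generalizes constructions of Eliashberg \cite{Eliashberg},
Gay and Stipsicz \cite{GS} and Wendl \cite{Wendl}. Our version combines
Lerman's symplectic cut \cite{Lerman} with the Thurston--Winkelnkemper
construction \cite{TW}. Non-exact forms are handled by the usual cutoff in a
long collar, as in \cite{Eliashberg} and \cite[Lemma~2.10]{MNW}.

\subsubsection*{Outline of the paper}

Section~\ref{sec:defs} recalls the definitions and states the precise results,
and \S\ref{sec:tools} collects three elementary lemmas.
Theorem~\ref{thma:Stein} is proved in \S\ref{sec:Stein} and
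Theorem~\ref{thma:removal} in \S\ref{sec:removal}. These last two sections are
independent of each other.

\section{Definitions and results}\label{sec:defs}

Contact forms on oriented $3$-manifolds are always positive, and complex
structures on oriented surfaces are compatible with the orientation.

\subsection{Lefschetz fibrations and almost Stein structures}

Let $E$ be a compact connected oriented $4$-manifold whose boundary consists
of two faces $\p_vE$ and $\p_hE$ meeting in a corner, and let $\Sigma$ be a
compact connected oriented surface with nonempty boundary. A smooth map
$\Pi:E\to\Sigma$ is a \defin{bordered Lefschetz fibration} if
$\p_vE=\Pi^{-1}(\p\Sigma)$, the restrictions $\p_vE\to\p\Sigma$ and
$\p_hE\to\Sigma$ are fiber bundles, the fibers are connected with nonempty
boundary, and the set $E\crit$ of critical points is finite and interior.
Moreover, $\Pi$ is required to be holomorphic with nondegenerate critical
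points for some positively oriented complex structures near $E\crit$ and
$\Pi(E\crit)$, both denoted by $i$. Near each critical point we fix
holomorphic coordinates $\zeta=(\zeta_1,\zeta_2)$ in which
$\Pi(\zeta)=\zeta_1^2+\zeta_2^2$. The fibration is \defin{allowable} if no
fiber has a closed irreducible component. We write $VE=\ker T\Pi$. This is an
oriented plane field away from $E\crit$, and at a critical point it is the
whole tangent space. In particular it is a closed subset of $TE$.

Given an almost complex structure $J$ and a function $f$, put
\[
\lambda_f=-df\circ J,\qquad L_f(v)=d\lambda_f(v,Jv),\qquad
D_f(v)=\sqrt{df(v)^2+df(Jv)^2}.
\]
The function is \defin{$J$-convex} if $L_f(v)>0$ for all $v\neq0$. The pair
$(J,f)$ is an \defin{almost Stein structure} on $E$ if, in addition,
$\lambda_f$ restricts to a contact form on both faces of $\p E$. A path of
such pairs is an \defin{almost Stein homotopy}.

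Let us recall from \cite[\S1.1.3]{LVW1} how the associated Weinstein structure
is defined. The Liouville field $X$ of $\lambda_f$ satisfies $df(X)=L_f(X)$,
so it is gradient-like for $f$. It points outward along both faces, hence
along any sufficiently small rounding of the corner. One perturbs $f$ to be
Morse, and then changes it along the flow lines in a collar to make it
constant on the rounded boundary. These steps can be performed on a path, with
birth-death points allowed. Thus almost Stein homotopic structures determine
homotopic Weinstein structures.

An almost Stein structure $(J,f)$ is \defin{supported} by $\Pi$ if $\Pi$ is
pseudoholomorphic for some complex structure on $\Sigma$, the function $f$ is
constant on each boundary circle of each fiber, and the Reeb flow of
$\lambda_f$ on $\p_hE$ runs positively along these circles and preserves
$\xi_J:=T(\p_hE)\cap JT(\p_hE)$. We will work with much weaker conditions.

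\begin{defn}\label{defn:fibered}
An almost complex structure $J$ inducing the orientation of $E$ is
\defin{fibered} if it restricts to a positive complex structure on $VE$ away
from $E\crit$, and if $T\Pi\circ J=j\circ T\Pi$ at the points of $\p_hE$ for
some complex structure $j$ on $\Sigma$. A function $f$ is then
\defin{fiberwise $J$-convex} if $L_f(v)>0$ for all nonzero $v\in VE$ and
$\lambda_f$ is positive on the oriented boundaries of the fibers.
\end{defn}

\begin{thm}\label{thm:Stein}
Let $\Pi:E\to\Sigma$ be a bordered Lefschetz fibration. Consider the almost
Stein structures $(J,f)$ on $E$ for which $J$ is fibered and $\lambda_f$ is
positive on the oriented boundaries of the fibers. Any two of them are almost
Stein homotopic, and each is almost Stein homotopic to a structure supported
by $\Pi$.
\end{thm}

\begin{remark}
This contains Theorems~C and~3.1 of \cite{LVW1}. Two points need comment.
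First, every almost Stein structure induces the orientation of $E$, since
$\int_E(d\lambda_f)^2=\int_{\p E}\lambda_f\wedge d\lambda_f>0$. Second,
\cite{LVW1} assumes that a vector field $\p_\theta$ orienting the boundaries of
the fibers is parallel to the Reeb field of $\p_hE$. For $0\ne v\in\xi_J$, the
basis $(\p_\theta,v,Jv)$ of $T(\p_hE)$ is positive, and
$\lambda_f\wedge d\lambda_f$ takes the value $\lambda_f(\p_\theta)L_f(v)$ on
it. Hence $\lambda_f(\p_\theta)>0$.
\end{remark}

\subsection{Spinal open books and spine removal}

A \defin{spinal open book} $\boldsymbol{\pi}$ on a compact oriented
$3$-manifold $M$ divides it into a \defin{spine} $M_\Sigma$ and a
\defin{paper} $M_P$, with $\p M_P=\p M_\Sigma\amalg\p M$. The spine is an
oriented circle bundle $\pi_\Sigma:M_\Sigma\to\Sigma$ over a compact oriented
surface without closed components. The paper is a bundle $\pi:M_P\to S^1$. The
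components of its fibers are the \defin{pages}. Each of them is preserved by
the monodromy, has nonempty boundary and is transverse to $\p M_P$, and its
oriented boundary circles on $\p M_\Sigma$ are oriented fibers of
$\pi_\Sigma$. Each torus of $\p M$ also carries a preferred meridian class.

A contact form $\alpha$ is a \defin{Giroux form} if $d\alpha$ is positive on
the interiors of the pages, the Reeb field $R_\alpha$ is positively tangent to
the fibers of $\pi_\Sigma$ and to the boundaries of the pages, and the
characteristic foliation of $\p M$ consists of closed leaves in the meridian
classes. Its kernel is then \defin{supported} by $\boldsymbol{\pi}$.

Suppose that $M$ is a domain in a closed contact $3$-manifold $(M',\xi)$ and
that $\boldsymbol{\pi}$ supports $\xi|_M$. Let $\Sigma\rem$ be a union of
components of $\Sigma$, and put
$M\rem=\pi_\Sigma^{-1}(\Sigma\rem)\cong\Sigma\rem\times S^1$. Attach
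$\Sigma\rem\times\DD^2$ along $M\rem$ to the top of a trivial cobordism over
$M'$ and smooth the corners. The result is a cobordism $X$ from $M'$ to a
manifold $\widetilde M'$, in which $M\rem$ has been replaced by solid tori.
The domain $\widetilde M\subset\widetilde M'$ corresponding to $M$ carries a
decomposition $\widetilde{\boldsymbol{\pi}}$ with spine
$M_\Sigma\setminus M\rem$, whose pages are the old ones capped off by meridian
disks of the solid tori. This operation is \defin{spine removal surgery}. Some
of the new pages may be closed, in which case they fill out whole components
of $\widetilde M'$. On the rest of $\widetilde M$, the decomposition is a
spinal open book.

\begin{thm}\label{thm:removal}
Let $\Omega$ be a closed $2$-form on $M'$ which is positive on $\xi$ and exact
on $M\rem$. Then $X$ has a symplectic form $\omega$ such that:
\begin{enumerate}
\item $\omega$ restricts to $\Omega$ on $M'$. If $\Omega$ is the differential
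of a contact form for $\xi$, this boundary is strongly concave.
\item $\omega$ is positive on the pages of $\widetilde{\boldsymbol{\pi}}$.
\item The components of $\widetilde M'$ that are not filled by closed pages
carry a contact structure $\widetilde\xi$ with $\omega|_{\widetilde\xi}>0$,
which is supported by $\widetilde{\boldsymbol{\pi}}$ in $\widetilde M$ and
equals $\xi$ outside $\widetilde M$.
\item On the handle, $\omega$ is the sum of a positive area form on
$\Sigma\rem$ and a negative area form on $\DD^2$. In particular the co-core
$\Sigma\rem\times\{0\}$ is symplectic, and so are the cores
$\{z\}\times\DD^2$ with their orientations reversed.
\end{enumerate}
\end{thm}

This contains Theorems~D and~1.25 of \cite{LVW1}.

\section{Positivity and convexity}\label{sec:tools}

Most of our large constants come from the following observation. We also apply
it to forms of top degree, which we regard as functions.

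\begin{lemma}\label{lemma:large}
Let $a$ and $b$ be continuous functions on a compact space. If $b\ge0$, and
$a>0$ wherever $b=0$, then $a+Kb>0$ for all sufficiently large $K$.
\end{lemma}
\begin{proof}
On the compact set $\{a\le0\}$, the function $b$ has a positive lower bound.
\end{proof}

On any almost complex manifold, $(df\wedge\lambda_f)(v,Jv)=D_f(v)^2$. For
$h:\RR\to\RR$ with $h'\ge0$ we therefore have
\begin{equation}\label{eqn:chain}
\lambda_{h\circ f}=h'(f)\,\lambda_f,\qquad D_{h\circ f}=h'(f)\,D_f,\qquad
L_{h\circ f}=h'(f)\,L_f+h''(f)\,D_f^2 .
\end{equation}
At a critical point of $f$ the derivatives of $J$ do not enter $d\lambda_f$,
and
\begin{equation}\label{eqn:hess}
L_f(v)=\Hess f(v,v)+\Hess f(Jv,Jv).
\end{equation}

\begin{lemma}\label{lemma:exp}
\textup{(a)} Let $Z$ be a compact set of tangent vectors. If $L_f(v)>0$ for
all $v\in Z$ with $D_f(v)=0$, then $L_{e^{Nf}}>0$ on $Z$ for large $N$. One
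constant $N$ serves for a compact family of pairs $(J,f)$.

\textup{(b)} If $(J,f)$ is almost Stein, $h'>0$ and $h''\ge0$, then $(J,f)$ is
almost Stein homotopic to $(J,h\circ f)$.
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{lemma:large} to $L_f+ND_f^2$. For (b), apply
\eqref{eqn:chain} to the functions $(1-s)f+s\,h\circ f$, $s\in[0,1]$.
\end{proof}

\begin{lemma}\label{lemma:surface}
Let $S$ be a compact surface without closed components, and let
$\mathcal C\subset\operatorname{End}(TS)$ be a compact set of complex
structures on its tangent planes. There is a function $\varphi:S\to\RR$, with
$\p S$ as its regular maximal level set, such that
\[
\Hess\varphi(w,w)+\Hess\varphi(jw,jw)>0
\]
whenever $w\ne0$ and $j\in\mathcal C$ are based at a critical point of
$\varphi$. Near finitely many interior points, $\varphi$ may be prescribed to
be any germ with a nondegenerate minimum of value $0$.
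\end{lemma}
\begin{proof}
A handle decomposition without $2$-handles, with the given points among the
centers of the $0$-handles, provides a Morse function with the right germs and
boundary behavior and without interior maxima. The inequality holds at its
minima. Near a saddle, write the function as $\mathrm{const}+x^2-y^2$, and
precompose it with a diffeomorphism that is supported in this chart and equals
$(x,y)\mapsto(x,\epsilon y)$ near the origin. As $\epsilon\to0$, the
expression in the lemma tends to $2\,dx(w)^2+2\,dx(jw)^2>0$, uniformly in unit
vectors $w$ and $j\in\mathcal C$.
\end{proof}

\section{The Stein homotopy criterion}\label{sec:Stein}

Fix a bordered Lefschetz fibration $\Pi:E\to\Sigma$ and Riemannian metrics on
$E$ and $\Sigma$. We first join the two given structures by a path of fibered
structures and fiberwise convex functions, and then turn this path into an
almost Stein homotopy.

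\subsection{Fibered almost complex structures}\label{sec:fibered}

Away from $E\crit$, a fibered structure $J$ induces a complex structure $\jj$
on the bundle $TE/VE=\Pi^*T\Sigma$, so that $T\Pi\circ J=\jj\circ T\Pi$. In
general $\jj$ varies along the fibers of $\Pi$.

\begin{lemma}\label{lemma:bounded}
A fibered structure $J$ equals $i$ at each point of $E\crit$. Moreover $\jj$
and its first derivatives are bounded, uniformly along any smooth path of
fibered structures.
\end{lemma}
\begin{proof}
In the coordinates $\zeta$, the plane $VE=\{\zeta_1v_1+\zeta_2v_2=0\}$ is
constant along rays from the origin, and every complex line in $\CC^2$ occurs
in this way. So $J(0)$ restricts to a positive complex structure on every
complex line. Since it preserves the two axes and the diagonal, it has the
form $A\oplus A$. Since it preserves the graph of $i$, the map $A$ commutes
with $i$. Hence $A=i$.

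For $\zeta\neq0$, the complex linear map $B(w)=w\bar\zeta/(2|\zeta|^2)$ is a
right inverse of $T\Pi$, so
\[
\jj-i=T\Pi\circ(J-i)\circ B .
\]
The three factors are $O(|\zeta|)$, $O(|\zeta|)$ and $O(|\zeta|^{-1})$, and
their first derivatives are $O(1)$, $O(1)$ and $O(|\zeta|^{-2})$. The product
rule gives the bounds.
\end{proof}

\begin{lemma}\label{lemma:path}
Any two fibered structures $J_0,J_1$ are joined by a smooth path of fibered
structures.
\end{lemma}
\begin{proof}
A convex combination of positive complex structures on an oriented plane is
traceless and turns every nonzero vector to the left, so it is a positive
multiple of a positive complex structure. Apply this to the maps induced by
$A_\tau=(1-\tau)J_0+\tau J_1$ on $VE$ and on $TE/VE$. It follows that all
eigenvalues of $-A_\tau^2$ are positive. This also holds at $E\crit$, where
$A_\tau=i$. Thus $J_\tau=A_\tau(-A_\tau^2)^{-1/2}$ is a smooth path of almost
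complex structures. At each point $J_\tau$ is a polynomial in $A_\tau$, so it
preserves $VE$, and it acts on each of $VE$ and $TE/VE$ as a positive multiple
of $A_\tau$. Along $\p_hE$ it therefore covers the complex structure on
$\Sigma$ that is a positive multiple of $(1-\tau)j_0+\tau j_1$.
\end{proof}

\subsection{Fiberwise convex functions}

Let $t:E\to(-\infty,0]$ be any function with $\p_hE$ as its regular zero set.
Then $dt$ does not vanish on $VE$ along $\p_hE$, and $\lambda_t$ is positive on
the boundaries of the fibers.

\begin{lemma}\label{lemma:fiberwise}
If $\Pi$ is allowable and $J$ is fibered, then there is a fiberwise $J$-convex
function which, near $\p_hE$, is a function of $t$ alone.
\end{lemma}
\begin{proof}
Fix $z\in\Sigma$. The normalization of the fiber over $z$ has no closed
components, and $J$ makes it a Riemann surface. Lemma~\ref{lemma:surface}
gives a function on it which equals $|\zeta|^2$ near the preimages of the
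nodes. Extend this to a function $\psi$ on $E$ which equals $|\zeta|^2$ near
those nodes. If $v\in VE$ is a nonzero vector over $z$ with $D_\psi(v)=0$, then
$v$ is based at a node or at a critical point of $\psi$ on the fiber, and in
both cases $L_\psi(v)>0$ by \eqref{eqn:hess}. By Lemma~\ref{lemma:exp}(a), some
$e^{N\psi}$ has positive Levi form on the unit vectors of $VE$ over $z$, hence
over a neighborhood of $z$.

Patch finitely many such functions together, using the pullback of a partition
of unity on $\Sigma$ that is constant near each critical value. The result $f$
has $L_f>0$ on all unit vectors of $VE$.

Now let $\chi(t)=e^{-1/(t+\delta)}$ for $t>-\delta$ and $\chi(t)=0$ otherwise.
On $(-\delta,0]$ we have $\chi''/\chi'\ge(1-2\delta)/\delta^2$. For small
$\delta$, \eqref{eqn:chain} therefore gives $L_{\chi(t)}>0$ on the unit vectors
of $VE$ over $\{t>-\delta\}$. Let $\kappa(t)$ equal $1$ for $t\le-\delta/2$ and
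vanish near $t=0$. By Lemma~\ref{lemma:large}, the function
$\kappa(t)f+K\chi(t)$ has the required properties for large $K$.
\end{proof}

\subsection{The Levi form of a function on the base}\label{sec:estimate}

Fix a smooth path $\{J_\tau\}_{\tau\in[0,1]}$ of fibered structures. From now
on $\lambda$, $L$, $D$ and $\jj$ are taken with respect to $J_\tau$, and all
constants are independent of $\tau$. By Lemma~\ref{lemma:bounded}, the values
of $\jj$ lie in a compact set $\mathcal C$ of complex structures on the tangent
planes of $\Sigma$. Choose $\varphi:\Sigma\to\RR$ for this set by
Lemma~\ref{lemma:surface}, and put $F=\varphi\circ\Pi$.

\begin{lemma}\label{lemma:key}
There are constants $c,C>0$ such that, for all $v\in TE$,
\begin{equation}\label{eqn:key}
L_F(v)\ \ge\ c\,|\Pi_*v|^2-C\,|v|\,D_F(v).
\end{equation}
\end{lemma}
\begin{proof}
By continuity we may work away from $E\crit$. Let $\nabla$ denote the
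Levi-Civita connection of $\Sigma$ and its pullback to $E$, and let
$w=\Pi_*v$. We have $\lambda_F=\beta\circ T\Pi$, where
$\beta=-d\varphi\circ\jj$ is a section of $\Pi^*T^*\Sigma$. Since $\nabla$ has
no torsion and $\Pi_*Jv=\jj w$,
\begin{align*}
L_F(v)&=(\nabla_v\beta)(\jj w)-(\nabla_{Jv}\beta)(w)\\
&=\nabla^2\varphi(w,w)+\nabla^2\varphi(\jj w,\jj w)
+d\varphi\big((\nabla_{Jv}\jj)w-(\nabla_v\jj)\jj w\big).
\end{align*}
Apply Lemma~\ref{lemma:large}, with $b=|d\varphi|$, on the compact set of pairs
$(j,w)$ with $j\in\mathcal C$ and $|w|=1$. By the choice of $\varphi$, it shows
that the first two terms add up to at least $(c-C_1|d\varphi|)\,|w|^2$ for some
$c,C_1>0$. By Lemma~\ref{lemma:bounded}, the last term is
$O(|d\varphi|\,|v|\,|w|)$. As $|w|=O(|v|)$, we obtain
\[
L_F(v)\ge c\,|w|^2-C_2\,|v|\,|d\varphi|\,|w|.
\]
Finally, $D_F(v)^2=d\varphi(w)^2+d\varphi(\jj w)^2$. For $w\ne0$ the vectors
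$w$ and $\jj w$ form a basis, so the compactness of $\mathcal C$ gives
$|d\varphi|\,|w|\le C_3D_F(v)$.
\end{proof}

\subsection{The Thurston trick for a non-holomorphic projection}
\label{sec:Thurston}

\begin{prop}\label{prop:Thurston}
Let $f_\tau$ be a smooth path of fiberwise $J_\tau$-convex functions, and
suppose that $(J_\tau,f_\tau)$ is almost Stein for all $\tau$ in some subset
$A\subset\{0,1\}$. Then there are constants $N_1,N_2,K,N_3>0$ such that
\[
\Big(J_\tau,\ \exp\big(N_3\,(e^{N_1f_\tau}+k\,e^{N_2F})\big)\Big)
\]
is almost Stein for all $(\tau,k)$ in
$\Gamma:=(A\times[0,K])\cup([0,1]\times\{K\})$.
\end{prop}
\begin{proof}
To keep track of the contact condition, consider on each face of $\p E$ the
symmetric pairing $m(f,g)=\lambda_f\wedge d\lambda_g+\lambda_g\wedge
d\lambda_f$. It satisfies
\begin{equation}\label{eqn:mixed}
m(e^{Nf},g)=Ne^{Nf}\big(m(f,g)+N\,\lambda_g\wedge df\wedge\lambda_f\big).
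\end{equation}
On $\p_vE$, the form $\lambda_F$ is a positive function times the pullback of a
positive volume form on $\p\Sigma$. On $\p_hE$, it is the pullback of
$\sigma_\tau:=-d\varphi\circ j_\tau$. In both cases
\begin{equation}\label{eqn:flat}
\lambda_F\wedge d\lambda_F=0 .
\end{equation}
We choose the four constants in the order listed. Below, $v$ is always a unit
vector.

\smallskip
\textsl{Step 1: The function $g_\tau=e^{N_1f_\tau}$.}
With $C$ as in \eqref{eqn:key}, put
\[
Q_\tau:=L_{g_\tau}-CD_{g_\tau}
=N_1g_\tau\big(L_{f_\tau}-CD_{f_\tau}+N_1D_{f_\tau}^2\big).
\]
We know that $L_{f_\tau}(v)>0$ if $\tau\in A$ or $v\in VE$. For large $N_1$,
Lemma~\ref{lemma:large} therefore gives
\begin{equation}\label{eqn:Q}
Q_\tau(v)>0\qquad\text{if $\tau\in A$ or $v\in VE$.}
\end{equation}
On $\p_vE$, the form $\lambda_F\wedge df_\tau\wedge\lambda_{f_\tau}$ has the
sign of $D_{f_\tau}^2$ on $VE$. So it is nonnegative, and where it vanishes
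$\lambda_{f_\tau}$ is a multiple of $\lambda_F$. At such points
\eqref{eqn:flat} gives
$m(f_\tau,F)=\lambda_F\wedge d\lambda_{f_\tau}>0$. By \eqref{eqn:mixed} and
Lemma~\ref{lemma:large}, we may thus also assume that $m(g_\tau,F)>0$ on
$\p_vE$.

\smallskip
\textsl{Step 2: The function $G=e^{N_2F}$.}
On $\p_hE$, the form $\lambda_{g_\tau}$ is positive on the circle fibers, so
\[
\lambda_{g_\tau}\wedge dF\wedge\lambda_F
=\lambda_{g_\tau}\wedge\Pi^*(d\varphi\wedge\sigma_\tau)\ge0,
\]
with equality only over the critical points of $\varphi$. There
$\sigma_\tau=0$, and $d\sigma_\tau>0$ by \eqref{eqn:hess} because $j_\tau$ takes
values in $\mathcal C$. Hence
$m(g_\tau,F)=\lambda_{g_\tau}\wedge\Pi^*d\sigma_\tau>0$ at these points. For
large $N_2$, \eqref{eqn:mixed} and Lemma~\ref{lemma:large} now give
\begin{equation}\label{eqn:m}
m(g_\tau,G)>0
\end{equation}
on $\p_hE$. This holds on $\p_vE$ too, by Step~1, since $F$ is constant there.
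By \eqref{eqn:chain}, the function $G$ inherits \eqref{eqn:flat}, and it
inherits \eqref{eqn:key} with some $c'>0$ in place of $c$ and with the
\emph{same} constant $C$.

\smallskip
\textsl{Step 3: The sum $u=g_\tau+kG$, for $k\ge0$.}
If $D_u(v)=0$, then $kD_G(v)=D_{g_\tau}(v)$, and so
\[
L_u(v)\ \ge\ L_{g_\tau}(v)+kc'|\Pi_*v|^2-CkD_G(v)
\ =\ Q_\tau(v)+kc'|\Pi_*v|^2 .
\]
On both faces of $\p E$ we have
\[
\lambda_u\wedge d\lambda_u=\lambda_{g_\tau}\wedge d\lambda_{g_\tau}
+k\,m(g_\tau,G).
\]
By \eqref{eqn:Q} and \eqref{eqn:m}, both right hand sides are positive for
$\tau\in A$ and every $k\ge0$. By Lemma~\ref{lemma:large}, they are also
positive for every $\tau$ when $k$ equals a sufficiently large constant $K$.

\smallskip
\textsl{Step 4: The last exponential.}
Since $\Gamma$ is compact, Lemma~\ref{lemma:exp}(a) provides $N_3$ such that
$e^{N_3u}$ is $J_\tau$-convex for all $(\tau,k)\in\Gamma$. Its Liouville form is
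a positive function times $\lambda_u$, so it is a contact form on both faces.
\end{proof}

\begin{remark}
Take a constant path and $A=\emptyset$. Together with
Lemma~\ref{lemma:fiberwise}, the proposition shows that on an allowable
fibration \emph{every} fibered $J$ is part of an almost Stein structure. In
\cite[\S3]{LVW1} this is obtained only after a perturbation of $J$. We do not
claim that the resulting contact forms on $\p E$ are Giroux forms, and nothing
here requires it.
\end{remark}

\subsection{Construction of the homotopy}

\begin{proof}[Proof of Theorem~\ref{thm:Stein}]
Let $(J_0,f_0)$ and $(J_1,f_1)$ be as in the theorem. Each $f_\tau$ is then
fiberwise $J_\tau$-convex. The exact form $d\lambda_{f_0}$ is positive on the
fibers, so $\Pi$ is allowable by Stokes' theorem. Join $J_0$ to $J_1$ using
Lemma~\ref{lemma:path}. Fiberwise $J_\tau$-convexity of $f$ is a condition that
is convex in $f$ and open in $\tau$, and by Lemma~\ref{lemma:fiberwise} it can
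be met for each $\tau$. A partition of unity on $[0,1]$ therefore gives a
smooth path of fiberwise $J_\tau$-convex functions from $f_0$ to $f_1$.

Apply Proposition~\ref{prop:Thurston} with $A=\{0,1\}$. The set $\Gamma$ is
then an arc from $(0,0)$ to $(1,0)$, and it parametrizes an almost Stein
homotopy. Its two ends are $(J_\tau,\exp(N_3e^{N_1f_\tau}))$ for $\tau=0,1$, and
these are homotopic to $(J_\tau,f_\tau)$ by Lemma~\ref{lemma:exp}(b). This
proves the first assertion.

For the second, it now suffices to exhibit one supported structure, which is
done by the usual construction. Choose a free circle action on $\p_hE$ whose
orbits are the oriented boundary circles of the fibers, with generator
$\p_\theta$ and a connection form $\vartheta$. Choose complex structures on
$VE$ and on $\Sigma$ that equal $i$ near the critical points and values, and
call the second one $j$. Away from $E\crit$, lift $j$ to a complement of $VE$
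which equals $\ker\vartheta$ along $\p_hE$ and is $i$-invariant near $E\crit$.
This defines a fibered $J$, equal to $i$ near $E\crit$, such that $\Pi$ is
pseudoholomorphic and $\xi_J=\ker\vartheta$. Normalize $t$ by
$\lambda_t(\p_\theta)=1$ and take $f$ from Lemma~\ref{lemma:fiberwise}. On
$\p_hE$, the function $f$ is constant and $\lambda_f$ is a positive constant
times $\vartheta$. Lemmas~\ref{lemma:surface} and~\ref{lemma:exp}(a) give a
$j$-convex function $\psi$ on $\Sigma$ with regular maximal level set
$\p\Sigma$. Put $\sigma=-d\psi\circ j$. The Levi form of $f+K\psi\circ\Pi$ is
$L_f(v)+KL_\psi(\Pi_*v)$, and $m(f,\psi\circ\Pi)$ equals
$\Pi^*\sigma\wedge d\lambda_f>0$ on $\p_vE$ and
$\lambda_f\wedge\Pi^*d\sigma>0$ on $\p_hE$. By Lemma~\ref{lemma:large},
$(J,f+K\psi\circ\Pi)$ is almost Stein for large $K$. Its Reeb field on $\p_hE$
is a positive constant times $\p_\theta$, so it is supported by $\Pi$.
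\end{proof}

\section{Spine removal as a symplectic cut}\label{sec:removal}

This section proves Theorem~\ref{thm:removal}. Let $\alpha$ be any contact form
for $\xi$ on $M'$ that restricts to a Giroux form on $M$. The fibers of $M\rem$
are Reeb orbits, and by Stokes' theorem their period $T$ is locally constant.
Flowing a section along $R_\alpha$ thus gives a trivialization
$M\rem=\Sigma\rem\times\RR/T\ZZ$, in any prescribed homotopy class, in which
\[
\alpha=d\theta+\sigma,\qquad\sigma\in\Omega^1(\Sigma\rem),\quad d\sigma>0.
\]
Since $\sigma(R_\alpha)=0$ on $M\rem$, we can extend $\sigma$ to a $1$-form on
$M'$ with $|\sigma(R_\alpha)|<1$. Put $\eta=\alpha-\sigma$, so that
$\eta=d\theta$ on $M\rem$.

Let $x$ be a coordinate transverse to $\p M_P$ in $M'$, with $M_P=\{x\le0\}$
locally. On the side of $M\rem$ we take it from collar coordinates $(x,\phi)$
on $\Sigma\rem$. Because $\alpha$ is positive on the boundaries of the pages,
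\begin{equation}\label{eqn:collar}
dx\wedge\alpha>0\text{ on the pages near }\p M_P,\qquad
dx\wedge\eta>0\text{ on the pages near }\p M\rem .
\end{equation}
Note that a $2$-form is positive on the pages exactly when its product with
$d\pi$ is positive.

\subsection{The symplectic form}

For small $\epsilon>0$, choose $q:[-1,\epsilon]\to\RR$ with $q(t)=0$ for
$t\le-1/2$, $q(t)=t$ for $t\ge0$, $|q|\le\epsilon$ and $|q'|\le1$. On
$[-1,\epsilon]\times M'$, define
\[
\omega_0=d\big((1+t)\alpha-q(t)\sigma\big).
\]
Then
\[
\tfrac12\,\omega_0^2=(1+t)\big(1-q'\sigma(R_\alpha)\big)\,
dt\wedge\alpha\wedge d\alpha+O(|q|),
\]
so we can fix $\epsilon$ such that $\omega_0$ is symplectic for $t>-1$. For
$t\ge0$ we have $\omega_0=d(\alpha+t\eta)$, which over $M\rem$ is the product
form $d\sigma+dt\wedge d\theta$.

Next choose a $1$-form $\gamma$ on $M'$ such that $\Omega':=\Omega-d\gamma$
vanishes near $M\rem$. We can also make $\Omega'$ positive on the pages along
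$\p M_P\setminus M\rem$: by \eqref{eqn:collar}, it suffices to subtract from
$\gamma$ a large multiple of $x\alpha$, cut off near these tori. Let $\kappa(t)$
equal $0$ for $t\le-1/2$ and $1$ for $t\ge0$, and set
\[
\omega=C\omega_0+\Omega-d(\kappa(t)\gamma).
\]
The large constant $C$ will be fixed last. For $t\le-1/2$ we have
$\omega=\Omega+C\,d((1+t)\alpha)$, and
\[
\tfrac12\,\omega^2=C\,dt\wedge\alpha\wedge\big(\Omega+C(1+t)\,d\alpha\big)>0 .
\]
For $t\ge-1/2$, the form $\omega$ is symplectic when $C$ is large because
$\omega_0$ is. At $t=-1$ it restricts to $\Omega$. If $\Omega=d\alpha'$ for a
contact form $\alpha'$, then $\alpha'+C(1+t)\alpha$ is a primitive near $t=-1$
that restricts to $\alpha'$. This gives assertion~(1).

\subsection{The cut}

Collapse each of the circles $\{\epsilon\}\times\{z\}\times\RR/T\ZZ$ in
$[0,\epsilon]\times M\rem$ to a point. The quotient is
$\Sigma\rem\times\DD^2$, where the disk has the smooth coordinate
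$w=\sqrt{1-t/\epsilon}\,e^{2\pi i\theta/T}$. The form $dt\wedge d\theta$ is a
negative constant times the standard area form in $w$. So $\omega$ descends to
the product symplectic form $C(d\sigma+dt\wedge d\theta)$.

For small $\delta>0$, let $\Sigma_\delta$ be $\Sigma\rem$ with the collar
$\{0\le x<\delta\}$ deleted. Define a continuous function $H:M'\to[0,\epsilon]$
by
\[
H=\epsilon\exp\Big(\frac1{2\delta}-\frac1{x+\delta}\Big)
\quad\text{on the neighborhood $\{-\delta<x\le\delta\}$ of $\p M\rem$},
\]
with $H=\epsilon$ over $\Sigma_\delta$ and $H=0$ elsewhere. We take
\[
X=\{-1\le t\le H\}\big/\text{(collapse of the circles at $t=\epsilon$)}.
\]
Near the collapsed circles, the upper boundary of $X$ is the hypersurface
$\epsilon(1-|w|^2)=H(x)$, which is smooth because $H'(\delta)>0$. The manifold
$X$ consists of $[-1,0]\times M'$, the handle $\Sigma_\delta\times\DD^2$, and a
region over $\{|x|\le\delta\}$ that smooths the corner between them. After an
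isotopy identifying $\Sigma_\delta$ with $\Sigma\rem$, it is the cobordism in
the theorem, and assertion~(4) holds.

The upper boundary $\widetilde M'$ is the graph of $H$ over the complement of
the interior of $M\rem$, together with the solid tori $\{0\le x\le\delta\}$,
whose cores lie at $x=\delta$. The restriction of $\omega$ to it is
\begin{equation}\label{eqn:top}
C\widetilde\omega_0+\Omega',\qquad\text{where}\quad
\widetilde\omega_0=d\alpha+d(H\eta)\ \text{ away from the cores.}
\end{equation}

\subsection{The new pages}

Where $H=0$ we have $\widetilde\omega_0=d\alpha$. On $\{-\delta<x\le0\}$,
\[
\widetilde\omega_0=d\alpha+H'(x)\big(dx\wedge\eta+(x+\delta)^2\,d\eta\big),
\]
and by \eqref{eqn:collar} we can fix $\delta$ so that this is positive on the
pages.

On $\p M\rem$ the map $\pi$ is a function $p(\phi)$, and
$p'\,d\phi\wedge dx\wedge d\theta>0$ by \eqref{eqn:collar}. Any smooth extension
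of $\pi$ to small $x>0$ has the form $p(\phi)+x\,a(x,\phi,\theta)$. Multiply $a$
by a cutoff function of $x$ that equals $1$ near $0$. This extends $\pi$ over
the solid tori, where $\widetilde\omega_0=d\sigma+H'\,dx\wedge d\theta$ and so
\[
d\pi\wedge\widetilde\omega_0
=H'\,(p'+x\,\p_\phi a)\,d\phi\wedge dx\wedge d\theta
+x\,\p_\theta a\,d\theta\wedge d\sigma .
\]
The cutoff does not increase $|\p_\phi a|$ or $|\p_\theta a|$. If its support is
small enough, this form is therefore positive and $\p_\phi\pi\ne0$, so the
fibers of $\pi$ in the solid tori are meridian disks. Near the cores they are
the disks $\{\phi=\mathrm{const}\}$, on which $\widetilde\omega_0$ is the area
form $dt\wedge d\theta$.

We have thus obtained the pages of $\widetilde{\boldsymbol{\pi}}$, and
$\widetilde\omega_0$ is positive on their interiors. Along their boundaries,
which lie in $\p M_P\setminus M\rem$, the form $\Omega'$ is positive on them.
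Assertion~(2) follows for large $C$ from \eqref{eqn:top} and
Lemma~\ref{lemma:large}.

\subsection{The new contact structure}

Let $Y\subset\widetilde M'$ be the union of the components not filled by closed
pages, and let $P$ be the part of the new paper that lies in $Y$. There is a
$1$-form $\nu$ on $P$ with $d\nu>0$ on the pages. Indeed, an area form on a
page is exact, and local choices can be patched by a partition of unity on
$S^1$.

Choose a collar $\{-3r\le x\le0\}$ of $\p P$ on which $H=0$ and $dx\wedge\alpha$
is positive on the pages. Choose nonincreasing functions $\rho(x)$ and
$\chi(x)$ such that $\rho$ drops from $1$ to $0$ within $(-3r,-2r)$ and $\chi$
does so within $(-2r,-r)$. Extend both by $1$ over the rest of $P$ and by $0$
over $Y\setminus P$. On $Y$, set
\[
\mu=(1-\rho)\,\alpha+s\rho\,\nu,\qquad\widetilde\alpha=\mu+K\chi\,d\pi .
\]
For small $s>0$, all three terms of
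\[
d\mu=(1-\rho)\,d\alpha+s\rho\,d\nu-\rho'\,dx\wedge(\alpha-s\nu)
\]
are nonnegative on the pages, and their sum is positive on the interiors. The
form $d\widetilde\alpha$ agrees with $d\mu$ on the pages. Since $\mu=\alpha$
wherever $\chi<1$, we find
\begin{align*}
\widetilde\alpha\wedge d\widetilde\alpha
&=\mu\wedge d\mu+K\big(\chi\,d\pi\wedge d\mu-\chi'\,d\pi\wedge
dx\wedge\alpha\big),\\
\widetilde\alpha\wedge\widetilde\omega_0
&=\mu\wedge\widetilde\omega_0+K\chi\,d\pi\wedge\widetilde\omega_0 .
\end{align*}
In each line the coefficient of $K$ is nonnegative and vanishes only where
$\chi=0$, and there the first term is $\alpha\wedge d\alpha>0$. By
Lemma~\ref{lemma:large}, both lines are positive for large $K$.

So $\widetilde\alpha$ is a contact form. It equals $\alpha$ near the remaining
spine, near $\p\widetilde M$ and outside $\widetilde M$. It is therefore a Giroux
form for $\widetilde{\boldsymbol{\pi}}$, and
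$\widetilde\xi=\ker\widetilde\alpha$ equals $\xi$ outside $\widetilde M$. None of
these choices depends on $C$, so
$\widetilde\alpha\wedge(C\widetilde\omega_0+\Omega')>0$ on $Y$ when $C$ is large.
This is assertion~(3), and Theorem~\ref{thm:removal} is proved. \qed

\end{document}
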